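\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cK}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting embedded CMC hypersurfaces on spheres]{The number of embedded rotational constant mean curvature hypersurfaces on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$ and $m\ge2$. Perdomo found a compact embedded hypersurface in $S^{n+1}$ with $O(n)\times Z_m$ symmetry and constant mean curvature $H$ for each $H$ between $\cot\frac\pi m$ and $b_{m,n}=\frac{(m^2-2)\sqrt{n-1}}{n\sqrt{m^2-1}}$. We prove that, in every dimension, the embedded rotational CMC hypersurfaces with $m$ necks form a single arc. For $n\ge21$ we find their exact number for every $m$ and every $H$. In these dimensions Perdomo's interval is the whole range only when $m=2$. The range is longer at both ends when $m=3$ and at exactly one end when $m\ge4$, and each interior value of the added intervals is taken by exactly two hypersurfaces. We also obtain the count for $m=2$ and $n\ge8$, and for all but finitely many pairs $(n,m)$ with $n\ge9$. For $n=8$, three hypersurfaces can share the same $m$ and $H$.
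\end{abstract}

\maketitle

\section{Introduction}

Rotational hypersurfaces of $S^{n+1}$ were described by Otsuki \cite{O1} in the minimal case and by do Carmo and Dajczer \cite{DD} for constant mean curvature $H$. In this paper an \emph{example} is a compact, connected, embedded, non isoparametric CMC hypersurface which is invariant under the action of $O(n)$ on the first $n$ coordinates. Its \emph{necks} are the orbits of locally minimal radius. For $n\ge3$ the examples are, up to congruence, all the compact embedded non isoparametric CMC hypersurfaces with exactly two principal curvatures everywhere \cite{P1,P2}.

Brito and Leite \cite{BL} found examples for small $H$. Perdomo \cite{P1} proved that there is one with $m$ necks for each $H$ between
$$a_m=\cot\frac\pi m\qquad\hbox{and}\qquad b_{m,n}=\frac{(m^2-2)\sqrt{n-1}}{n\sqrt{m^2-1}},$$
by computing the two limits of the rotation angle $K$ of the profile curve. For $n=2$, Andrews and Li \cite{AL} showed that $K$ is monotone, so that these examples are unique and there are no others. In higher dimensions the two ends of the family have been studied by bifurcation \cite{AP} and by gluing \cite{B}, and Zhang \cite{Z} considered it unlikely that the unduloids of negative mean curvature could be embedded. For Euclidean unduloids, the numerical work of Koiso and Miyamoto \cite{KM} indicates that monotonicity fails when $n\ge8$.

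Our first result, Theorem \ref{arc}, holds for all $n\ge2$. For each $m\ge2$ and $\rho>1$ there is exactly one example with $m$ necks whose largest and smallest radii have ratio $\rho$. Its mean curvature is positive, and there are no other examples. The main result, Theorem \ref{main}, says that for $n\ge21$ there are numbers $H_*<b_{3,n}$ and $H_m^*>a_m$, depending on $n$, such that the examples are counted by the following table. There are none for the remaining values of $H$.
$$\begin{array}{c|c|c}
 &\hbox{exactly one example}&\hbox{exactly two examples}\\ \hline
m=2&(0,b_{2,n})&\emptyset\\
m=3&\{H_*\}\cup[b_{3,n},a_3]\cup\{H_3^*\}&(H_*,b_{3,n})\cup(a_3,H_3^*)\\
m\ge4&(b_{m,n},a_m]\cup\{H_m^*\}&(a_m,H_m^*)
\end{array}$$
The table is false for every $n\le20$. However, its first row holds for $n\ge8$ (Theorem \ref{two}), and its last row holds for $n\ge9$ and large $m$ (Theorem \ref{low}). We do not obtain the count for $3\le n\le7$, for $n=8$ and $m\ge3$, or for finitely many pairs with $9\le n\le20$.

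For $m\ge3$ the main work is to count the critical points of $K$. We do it with the Laplace transform of $K$, which gives a series that is useful near the necklace of spheres and an exponential formula that is useful near the isoparametric hypersurface.

\section{Preliminaries}

We write $N=n-1$, $q=1/n$ and $p=1-q$. Let ${\bf x}$ be the position vector of a rotational CMC hypersurface, $\nu$ its Gauss map, $r$ the radius of the orbit, and $\lambda,\mu$ the principal curvatures, with $N\lambda+\mu=nH$. The profile curve lies in the half $r\ge0$ of a two dimensional sphere and has geodesic curvature $\mu$. We recall from \cite{P1,P2} that the first $n$ coordinates of $\nu+\lambda{\bf x}$ vanish and that, with respect to arc length,
$$\lambda'=-(\lambda-\mu)r'/r,\qquad (r')^2+r^2(1+\lambda^2)=1,\qquad r''=-(1+\lambda\mu)r .$$
Thus $r^n(\lambda-H)$ is constant. Unless the hypersurface is umbilical, $r$ never vanishes, and we choose $\nu$ so that $\lambda>H$.

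Put $H=\cot\alpha$ and $\lambda=\cot\phi$ with $0<\phi<\alpha<\pi$, and let
$$f(\phi)=\sin^p\phi\,\sin^q(\alpha-\phi).$$
Then $r=c\sin\phi/f$ for a constant $c>0$. The unit vector $\cos\phi\,{\bf x}+\sin\phi\,\nu$ lies in the plane of the last two coordinates. Differentiating it, we see that its polar angle $\Theta$, suitably oriented, satisfies $\Theta'=(\lambda-\mu)\sin^2\phi/r>0$. Hence $d\phi/d\Theta=r'$ and
\begin{equation}\label{ode}
(d\phi/d\Theta)^2=1-c^2/f^2 .
\end{equation}
Here $\cos\phi$ is Otsuki's support function. The function $\log f$ is strictly concave. Let $c_0=f(\phi_0)$ be the maximum of $f$. The value $c=c_0$ gives an isoparametric hypersurface. For $c=c_0e^{-pt}$ with $t>0$, the angle $\phi$ oscillates between the roots $\phi_-<\phi_+$ of $f=c$, and in one period $\Theta$ increases by
\begin{equation}\label{K}
K(H,t)=2\int_{\phi_-}^{\phi_+}\frac{f\,d\phi}{\sqrt{f^2-c^2}} .
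\end{equation}
When $H\ge0$ we have $\cos\phi>0$, so $\Theta$ stays within $\pi/2$ of the polar angle of the last two coordinates of ${\bf x}$, and $K$ is the angle of \cite{P1}. We use two results of that paper for $H>0$: if $K=2\pi/m$ we get an example with $m$ necks, and $K\to2\alpha$ as $t\to\infty$.

Substituting (\ref{K}) and integrating first in $c$ gives, with $S=s/p$,
\begin{equation}\label{laplace}
\cK(s):=s\int_0^\infty e^{-st}K\,dt=2\sqrt\pi\,\frac{\Gamma(\frac S2+1)}{\Gamma(\frac{S+1}2)}\int_0^\alpha(f/c_0)^S\,d\phi .
\end{equation}
Let $z=\cot\phi_0\cot(\alpha-\phi_0)$. Since $p\cot\phi_0=q\cot(\alpha-\phi_0)$, we have $H=\sqrt{pq}\,(z-1)/\sqrt z$. In particular $H=b_{m,n}$ means $z=m^2-1$. The derivatives $U_j$ of $-\log f$ at $\phi_0$ satisfy
$$U_2=1+z,\qquad U_3^2=4z^3\big(\tfrac1{pq}-4\big),\qquad U_4=2+8z+6z^2\big(\tfrac1{pq}-3\big).$$
By the Morse lemma, $K$ is smooth up to $t=0$. Write $K=K_0(1+K_1t+O(t^2))$. Laplace's method in (\ref{laplace}) gives $K_0=2\pi/\sqrt{U_2}$ and $K_1/p=\frac14+\frac{5U_3^2-3U_2U_4}{24U_2^3}$, that is,
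\begin{equation}\label{K1}
K_0=\frac{2\pi}{\sqrt{1+z}},\qquad K_1=\frac{nz^2(z-9)-pz(10z^2-24z+6)}{12(1+z)^3}.
\end{equation}

\section{A classification of the examples in every dimension}

Let $\rho=\max r/\min r=\sin\phi_+/\sin\phi_-$ and $W=\phi_+-\phi_-$. We borrow from Andrews \cite{A} the idea of using such a ratio as a parameter. For fixed $H$ we have $\partial\rho/\partial t>0$, and $\rho$ goes from $1$ to $\infty$. Conversely, $\rho>1$ and $W\in(0,\pi)$ determine $\phi_\pm$, and the relation $\cot\phi_--H=\rho^n(\cot\phi_+-H)$ gives
$$H=\frac{(\rho^n+1)\cos W-\rho^{n-1}-\rho}{(\rho^n-1)\sin W}.$$
For fixed $\rho$ we have $\partial H/\partial W<0$, and $H$ goes from $\infty$ to $-\infty$.

\begin{lem}\label{monH}
For fixed $\rho$, we have $\partial K/\partial H<0$ on $H\ge0$, and $K\to0$ as $H\to\infty$. If $H\le0$, then $K>\pi$.
\end{lem}

\begin{proof}
Let $w=\cos W$ and $\xi=e^s=\sin(\phi-\phi_-)/\sin(\phi_+-\phi)$. Any linear combination $g$ of $\sin\phi$ and $\cos\phi$ equals $(g(\phi_-)+\xi g(\phi_+))(1+2w\xi+\xi^2)^{-1/2}$. Therefore
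$$f=\frac{c\,D(\xi)}{\sqrt{1+2w\xi+\xi^2}},\qquad D(\xi)=(1+\rho\xi)^p(1+\rho^{-N}\xi)^q .$$
Define $B(s)$ by $2\xi(B-1)=D^2-(1+\xi)^2$. It does not depend on $W$. Both $D(\xi)$ and $\xi D(1/\xi)$ are strictly concave, equal $1$ at $0$, and have slope $1$ at infinity. So $B-1$ is positive with positive finite limits, $e^s(B-1)$ increases, and $e^{-s}(B-1)$ decreases. In particular $|B'|\le B-1$. Now
$$K=\int_{-\infty}^\infty\frac{F\sin W}{\cosh s+w}\,ds,\qquad F=\sqrt{\frac{\cosh s+B}{B-w}},$$
which tends to $0$ with $W$. Differentiation shows that
$$\frac\partial{\partial W}\frac{F\sin W}{\cosh s+w}-\frac\partial{\partial s}\frac{(1-w)F\tanh\frac s2}{\cosh s+w}
=F\,\frac{(1+w)(B-1)+(1-w)B'\tanh\frac s2+\frac{2(B-1)(B-w)}{\cosh s+1}}{2(\cosh s+B)(B-w)} .$$
The right side is positive for $w\ge0$. Hence $\partial K/\partial W>0$ for $W\le\pi/2$, and this includes the case $H\ge0$.

For $H=0$ the inequality $K>\pi$ is due to Otsuki \cite{O2}. To see it, replace $(\tan^2\phi)^q$ in $f^{-2}=\csc^2\phi\,(\tan^2\phi)^q$ by its chord as a function of $\tan^2\phi$. This lowers (\ref{K}) to an integral $2\int(1-c_1\csc^2\phi-c_2\sec^2\phi)^{-1/2}d\phi$ between the roots of the radicand, and this equals $\pi$. For $H<0$ we use the monotonicity if $W\le\pi/2$, and the inequality $K>2W$ otherwise.
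\end{proof}

\begin{thm}\label{arc}
Let $n\ge2$. Every example has at least two necks. For each $m\ge2$ and $\rho>1$ there is, up to congruence, exactly one example with $m$ necks and ratio $\rho$, and different pairs $(m,\rho)$ give non congruent examples. The mean curvature $H_m(\rho)$ is smooth and positive. It tends to $b_{m,n}$ as $\rho\to1$ and to $a_m$ as $\rho\to\infty$. Moreover, $H_m'$ has the sign of $K_t$, and where $H_m'=0$, $H_m''$ has the sign of $K_{tt}$.
\end{thm}

\begin{proof}
The profile of an example with $m$ necks is a simple closed curve in an open hemisphere. Its curvature $\mu$ is a monotone function of $r$, so $m\ge2$ by the four vertex theorem. The map that sends a unit tangent vector of the hemisphere to the point where its geodesic reaches the boundary trivializes the unit tangent bundle. It sends $\nu$ to $\cos\phi\,{\bf x}+\sin\phi\,\nu$. The theorem of turning tangents then gives $mK=2\pi$.

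By Lemma \ref{monH}, for each $\rho$ this equation has exactly one solution $H_m(\rho)$. It is positive, so it does give an example. Both $H$ and $\rho^n=\max(\lambda-H)/\min(\lambda-H)$ are invariant under congruences. For $H>0$,
\begin{equation}\label{compare}
H_m(\rho)-H\quad\hbox{has the sign of the value of}\quad K-2\pi/m\quad\hbox{at }(H,\rho).
\end{equation}
So the limits of $H_m$ follow from the limits $K_0$ and $2\alpha$ of $K$. The rest follows from the implicit function theorem.
\end{proof}

\section{Hypersurfaces with two necks}

\begin{lem}\label{nondeg}
If $n\ge8$, $0<H\le b_{2,n}$, $t>0$ and $K=\pi$, then $K_t\ne0$.
\end{lem}

\begin{proof}
Assume that $K_t=0$. Consider the solution of (\ref{ode}) on $0\le\Theta\le\pi/2$ that starts at $\phi_+$, and let $\eta=\partial\phi/\partial c$. Then $\eta_\Theta=0$ at both ends, and $(\eta/\phi_\Theta)_\Theta=-c/(f\phi_\Theta)^2$. Hence $\eta$ has exactly one zero. We will contradict this.

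Let $k=\frac n{n-2}$, $u=\sin(\alpha-\phi)/\sin\phi$, $\xi=u^{1/k}$ and $Q(u)=1+2u\cos\alpha+u^2$. Put
$$V=\frac{\sin^2\alpha}{f^2}=u^{-2q}Q=\xi^{1-k}+2\xi\cos\alpha+\xi^{1+k},\qquad\kappa=\frac{2\cos\alpha}{k^2-1}.$$
Along the solution $u$ increases from $u_-$ to $u_+$. The derivative $dV/du$ is a positive constant times $u^{-1-2q}(u-u_0)(u+u_1)$, where, since $1<z\le3$,
$$s:=\frac{u_0}{u_1}=Nu_0^2=\frac{N+z}{1+zN}\in\Big[\frac{N+3}{3N+1},1\Big),\qquad\kappa u_0=\frac{(1-s)(N-1)}{2N}<\frac13 .$$

\emph{Case 1: $\kappa u_+\le1$.} The computation here is in the spirit of Schaaf's criterion \cite{S}. Since $d\xi$ is a constant times $d\phi/f^2$, there is a time $\tau$, with $d\tau$ a constant times $d\Theta/f^2$, in which $\ddot\xi=-V'(\xi)$ and $\dot\xi$ is a constant times $\phi_\Theta$. The equation for $\eta/\phi_\Theta$ then gives $\ddot\eta+V''\eta=0$. Let
$$R=\xi V''-V'=(k^2-1)(1-\kappa u+u^2)/u>0 .$$
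The function $v_0=\xi\dot\eta-\eta\dot\xi$ vanishes at both ends and satisfies $\dot v_0=-R\eta$, so it has no other zero. It solves $\frac d{d\tau}\big(\dot v_0/(R\xi)\big)+v_0/\xi^2=0$, so it is a first Dirichlet eigenfunction. Take $v=b\dot\xi$ with $b(\xi)=(1-\kappa u)^{3/2}$. Integrating by parts,
\begin{equation}\label{test}
0\le\int\Big(\frac{\dot v^2}{R\xi}-\frac{v^2}{\xi^2}\Big)d\tau
=\int\Big(\frac{\dot\xi^4(b')^2}{R\xi}-\frac{\dot\xi^2b^2V'V'''}{R^2}\Big)d\tau
=\frac k{k^2-1}\int\dot\xi\,Z\,V'\,d\xi ,
\end{equation}
where
$$Z=u^{4q-1}(1-\kappa u)\chi(u)+\frac{27\kappa^2}4\int\frac{u^{4q}(1-\kappa u)}{1-\kappa u+u^2}\,du,\qquad\chi(u)=\frac{(1-u^2)(1-\kappa u)^2}{(1-\kappa u+u^2)^2}.$$
Let $u'<u_0<u''$ be points of $[u_-,u_+]$ with $V(u')=V(u'')$. Since $\chi(u')\ge\chi(u_0)\ge\chi(u'')$ and $\chi(u_0)\ge1-4s/N$,
$$Z(u')-Z(u'')\ge\int_{u'}^{u''}u^{4q}\Big(\frac{(1-4q)(1-4s/N)}{u^2}-\frac{27\kappa^2}4\Big)du .$$
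We have $(1-4q)(1-4s/N)>\frac{27}4\kappa^2u_0^2$. Indeed, by convexity it is enough to check this at $s=1$ and at $s=\frac{N+3}{3N+1}$. At the latter it reads $3N^5-17N^4-46N^3+122N^2+75N-9>0$, which holds for $N\ge7$.

Next, $\int_{u'}^{u''}u^{4q}(u^{-2}-u_0^{-2})\,du$ is a positive multiple of $-\int g\,dV$, where $g=u^{6q-1}\frac{u+u_0}{u+u_1}$. It is positive because $ug'/g\le6q-1+\frac{1-\sqrt s}{1+\sqrt s}<0$. Therefore $Z(u')>Z(u'')$. As $\dot\xi$ depends only on $V$, the last integral in (\ref{test}) is negative, a contradiction.

\emph{Case 2: $\kappa u_+>1$.} The function $f\phi_\Theta$, and hence also $f\eta$, solves
$$j_{\Theta\Theta}+(1+\Omega)j=0,\qquad\Omega=-1-f''/f=pq\,(\cot\phi+\cot\delta)^2,\qquad\delta=\alpha-\phi .$$
Let $\delta_0=\delta(0)\le u_-$. We have $\Omega\ge pq/\delta^2$ and $\delta_{\Theta\Theta}\le q/\delta_0$. So $\delta\le\delta_0(1+v^2)$, where now $v=\Theta\sqrt{q/2}/\delta_0$. Sturm comparison with $\sqrt{1+v^2}\cos(\sqrt{1+2p}\arctan v)$ gives a zero of $\eta$ with
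$$\Theta\le\sqrt{2n}\,u_-\tan\frac\pi{2\sqrt{1+2p}}\le\frac\pi2\cdot1.252\,\sqrt n\,u_- .$$
Let $U=\sqrt n\,u_+$, so that $U^2>9nu_0^2>3\frac{n+2}{n-1}$. We also have $\Omega\ge pq(u+1/u)^2\ge\Omega_0:=p(1+2U^2/n)/U^2$. Sturm comparison from the other end gives a zero with
$$\Theta\ge\frac\pi2\Big(1-\frac1{\sqrt{1+\Omega_0}}\Big)\ge\frac\pi2\Big(\frac2{\Omega_0}+\frac32\Big)^{-1}.$$
These two zeros are distinct if $u_-<u_*:=1/(d\sqrt n\,U^2)$, where $d=3.13$ for $n\ge12$ and $d=2.12$ for $8\le n\le11$. Since $V^{n/2}=Q^{n/2}/u$, it is enough to show that $d\,Q(u_*)^{n/2}<U^{-3}Q(u_+)^{n/2}$. From $\cos\alpha\le2/\sqrt{3n}$ and $Q\le e^{Q-1}$, the left side is less than $3.57$ and $2.46$ respectively. From $Q(u_+)>k^2+U^2/n$, minimizing in $U$, the right side is at least $3^{-3/2}k^{n-3}\big(\frac n{n-3}\big)^{(n-3)/2}$. This increases with $n$, and it exceeds $3.62$ for $n=12$ and $2.62$ for $n=8$. So $\eta$ has two zeros, a contradiction.
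\end{proof}

\begin{thm}\label{two}
Let $n\ge8$. There is an example with two necks and mean curvature $H$ if and only if $0<H<b_{2,n}$, and it is unique up to congruence.
\end{thm}

\begin{proof}
By (\ref{K1}), $K_1<0$ at $z=3$. Hence $H_2'<0$ and $H_2<b_{2,n}$ for $\rho$ near $1$. By Lemma \ref{nondeg}, $H_2'$ cannot have a first zero.
\end{proof}

\section{The Laplace transform of $K$}

In this section $n\ge3$ and $H>0$. For a variable $x$ with $\re x>0$ we write
$$y=\frac xN,\qquad X=x+y=\frac xp,\qquad T=\tan\frac{\pi x}2\tan\frac{\pi y}2,\qquad G(x)=\frac{\Gamma(\frac{x+1}2)}{\Gamma(\frac x2)} .$$
Watson \cite{W} proved that $\sqrt{v+1/4}<\Gamma(v+1)/\Gamma(v+\frac12)\le\sqrt{v+1/\pi}$ for $v\ge0$. Hence
\begin{equation}\label{watson}
x-\tfrac12\le2G(x)^2\le x-\tfrac13\quad(x\ge1),\qquad2G(y)^2\ge\frac{y^2}{y+2/\pi}\quad(y>0).
\end{equation}

\subsection{The functions $P$ and $\omega$}
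As in \cite{AL}, we deform a contour. On the upper half plane, $\log f$ is holomorphic and its derivative has negative imaginary part. So each horizontal line contains exactly one point where $\log f$ is real. These points form a curve from $\phi_0$ to $i\infty$, along which $f$ increases from $c_0$ to $\infty$. Integrating along this curve and its mirror image, define
$$I_+(x)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}f^{-X}d\phi=\frac1\pi\int_0^\infty f^{-X}\,d(\operatorname{Im}\phi).$$
Let $J_+(x)=\int_0^\alpha f^{-X}d\phi$, and define $I_-$ and $J_-$ by changing $\alpha$ to $\pi-\alpha$. This change increases $\max f$. Thus both $c_0^XI_\pm$ are Laplace transforms of positive measures on $[0,\infty)$. Put
$$P=\pi^{3/2}G(X)\,c_0^X(I_++I_-),\qquad\eps=\frac{I_-}{I_+},\qquad\omega=\frac{1-\eps}{1+\eps}.$$
The function $G(X)/X$ is a beta integral, so it is also such a transform. With (\ref{watson}), we get
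\begin{equation}\label{Pbounds}
|P(x)|,\ |P(x)\omega(x)|\le\frac{|x|}{\re x}P(\re x),\qquad\frac{P(x_2)}{P(x_1)}\le\sqrt{\frac{x_2-1/3}{x_1-1/2}}\quad(x_2\ge x_1\ge1).
\end{equation}

For $0<x<1$ let $U=\int_0^{i\infty}f^{-X}d\phi$, so that $\operatorname{Im}U=\pi I_+$. Cauchy's theorem on the half strip $0<\re\phi<\pi$ gives $U=J_++e^{i\pi y}J_-+e^{i\pi X}U$. This and the same identity for $\pi-\alpha$ give
\begin{equation}\label{conn}
2\pi\sin\tfrac{\pi X}2\;I_\pm=\cos\tfrac{\pi X}2\;J_\pm+\cos\tfrac{\pi(x-y)}2\;J_\mp .
\end{equation}
Solving for $J_+$ and using (\ref{laplace}), we obtain the meromorphic continuations
\begin{align}
J_+&=-\pi I_+\,(\cot\pi x+\cot\pi y)\Big(1-\eps\big(\cos\pi y+\sin\pi y\tan\tfrac{\pi X}2\big)\Big),\label{J}\\
\cK(-x)&=P\,(1-T)(1-\omega/T).\label{KT}
\end{align}

\begin{lem}\label{omega}
Let $H=\sinh\beta$. Then $0<\omega<1$ for $x>0$, and $\omega\ge\tanh\big(2\beta G(x)G(y)\big)$ when $x-y>1$.
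\end{lem}

\begin{proof}
Fix $x$ and let $\beta$ vary in ${\bf R}$. With $v=\cot\phi$ we have $2\pi iI_+=\cosh^y\beta\cdot I$, where $I=\int_{-i}^i(1+v^2)^{X/2-1}(v-H)^{-y}dv$ along a path to the right of $H$. Integrating the derivative of $(1+v^2)^{X/2}(v-H)^{-y-1}$ gives
$$(1+H^2)I_{HH}+(2+y-x)HI_H+y(1-x)I=0 .$$
Therefore $I_\pm=\cosh^{(X-1)/2}\beta\cdot Y(\pm\beta)$, where $Y>0$ and
$$Y''=QY,\qquad4Q=(X-1)^2-\big((x-y)^2-1\big)\cosh^{-2}\beta .$$
For $0<x<1$ we have $J_+=\sin^{1-X}\alpha\int_0^\infty u^{-y}(1+2u\cos\alpha+u^2)^{X/2-1}du$. At $H=0$, two beta integrals give $\partial_H\log J_+=-2G(x)G(y)/T$. By (\ref{conn}), $Y'(0)/Y(0)=2G(x)G(y)$, and by analyticity this holds for all $x>0$.

Let $g(\beta)=\sqrt{Y(\beta)Y(-\beta)}$ and $w=2Y(0)Y'(0)>0$. The Wronskian is constant, so
$$\log\frac1\eps=\int_0^\beta\frac w{g^2}\,d\beta,\qquad g''=\Big(Q-\frac{w^2}{4g^4}\Big)g .$$
This proves the first claim. For the second it is enough to see that $g\le g(0)$. The function $I_+$ is bounded as $\alpha\to\pi$, as we see by integrating on $\re\phi=\pi/2$. Also $Y=O(e^{(X-1)\beta/2})$ as $\beta\to\infty$. So $g$ is bounded. If $g'>0$ somewhere on $(0,\infty)$, then, since $g'(0)=0$, there is a point with $g'>0$ and $g''>0$. As $Q$ increases on $(0,\infty)$, both inequalities persist, and $g$ is unbounded. This is a contradiction.
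\end{proof}

\subsection{A series for $K_t$}

\begin{lem}\label{series}
Let $x_0\in\frac12+{\bf Z}$ with $1<x_0<N$. Let $\zeta=e^{-t}$ and $\theta_j=\frac{\pi j}{2N}$. Put $c_j=-P(j)\tan\theta_j$ for odd $j$ and $c_j=P(j)\omega(j)\cot\theta_j$ for even $j$. Then $\frac\pi2e^tK_t\to c_1<0$ as $t\to\infty$, locally uniformly in $H$, and
$$\Big|\frac\pi2\frac\partial{\partial\zeta}\frac{K_t}\zeta-\sum_{2\le j<x_0}(j-1)c_j\zeta^{j-2}\Big|\le C(x_0)P(x_0)\zeta^{x_0-2},$$
where $C(x_0)=\big(1+\csc\frac{\pi x_0}N\big)\big(\frac{x_0(N+1)}\pi+\frac{2(N^3+1)}{\pi^3x_0}\big)$.
\end{lem}

\begin{proof}
By (\ref{KT}), $\cK(-x)=2P(1+\omega)+\mathcal R$, with $\mathcal R=-P(1+T)-P\omega(1+1/T)$. The function $\mathcal R$ decays exponentially in vertical strips. By (\ref{laplace}), $\cK$ is holomorphic and polynomially bounded on $\re s\ge-\frac34$. So we can invert it on $\re s=-\frac12$ in the sense of distributions. The term $2P(1+\omega)$ is holomorphic and polynomially bounded on $\re x\ge\frac12$, so its inverse transform is supported in $t\le0$. Hence, for $t>0$,
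$$\frac\pi2K_t=\frac1{4i}\int_{\re x=1/2}\zeta^x\mathcal R\,dx=\sum_{1\le j<x_0}c_j\zeta^j+\frac1{4i}\int_{\re x=x_0}\zeta^x\mathcal R\,dx .$$
Let $x=x_0+iv$ with $v\ge0$. Then $|\tan\frac{\pi x}2|=1$. We use the identity $1+ab=a(b\mp i)\pm i(a\mp i)$, together with $|\tan\theta-i|=2/|1+e^{-2i\theta}|$ and $|\cot\theta+i|=2/|1-e^{-2i\theta}|$, to get
$$|1+T|+|1+1/T|\le2\Big(1+\csc\frac{\pi x_0}N\Big)\big(e^{-\pi v}+e^{-\pi v/N}\big).$$
The estimate follows from (\ref{Pbounds}) and $|x-1|\le|x|$.
\end{proof}

\begin{cor}\label{end}
If $n\ge3$ and $m\ge3$, then $H_m'<0$ and $H_m>a_m$ for large $\rho$.
\end{cor}

This agrees with the gluing picture, in which the spheres of the necklace are slightly separated.

\subsection{An exponential formula for $K_t$}
Let $\{v\}$ be the fractional part of $v$, let $\psi(v)=\{v\}-\frac12$, and put
$$\sigma_0(x)=1+\lfloor x\rfloor+\lfloor y\rfloor-2\big\lfloor\tfrac{X+1}2\big\rfloor=-\psi(x)-\psi(y)+2\psi\big(\tfrac{X+1}2\big).$$
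Statements about step functions are meant almost everywhere, and $*$ is convolution on $[0,\infty)$.

\begin{lem}\label{expo}
Let $n\ge4$. There is a function $\sigma:(0,\infty)\to\{-1,0,1\}$ such that $\ell(t)=\int_0^\infty e^{-xt}\sigma(x)\,dx$ extends smoothly to $t=0$ and
\begin{equation}\label{exp}
\cK(s)=K_0\exp\int_0^\infty e^{-st}\ell\,dt,\qquad\hbox{that is,}\qquad K_t=K_0\sum_{j\ge1}\frac{\ell^{*j}}{j!}.
\end{equation}
It has the following properties.
\begin{enumerate}
\item $\sigma=\sigma_0$ wherever $|\cos\frac{\pi X}2|>\eps$.
\item $\sigma\le\sigma_0+1$, and $\sigma>\sigma_0$ only if $0<X-j\le\frac2\pi\arcsin\eps$ for some odd $j\ge n$.
\item On $(0,N)$, $\sigma=-1$ on the intervals $(pj,j)$ with $j$ odd, $\sigma=1$ where $x>2$ and $0<T<\omega$, and $\sigma=0$ elsewhere.
\end{enumerate}
\end{lem}

\begin{proof}
The angles $\phi_-$ and $\alpha-\phi_+$ solve $\sin v\,\sin^{1/N}(\alpha-v)=c^{1/p}$ and $\sin v\,\sin^N(\alpha-v)=c^n$ respectively. Since $\alpha<\pi/2$, both $v/\sin v$ and $-\log\sin(\alpha-v)$ have non negative Taylor coefficients. By Lagrange inversion, $W=\alpha-\sum_{j\ge1}w_je^{-jt}$ with $w_j\ge0$. By Pringsheim's theorem this holds for all $t>0$. So the integral in (\ref{laplace}) is $\int e^{-st}dW=\sum jw_j/(s+j)$. The beta integral $\Gamma(\frac{S+1}2)/\Gamma(\frac S2+1)$ is also a sum of simple fractions with positive residues at negative poles.

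Any such sum $F$ maps the upper half plane into the lower one, and it has the representation
$$\log F(s)=\log F(1)+\int_{\{x>0:\ F(-x)<0\}}\Big(\frac1{s+x}-\frac1{1+x}\Big)dx ;$$
see \cite[Chapter 6]{SSV}. Thus $\log\cK$ has the same representation with density $\sigma=\chi-\chi_0$, where $\chi$ is the indicator of $\{J_+<0\}$ and $\chi_0$ is that of $\{\lfloor X\rfloor\hbox{ odd}\}$.

We have $\cot\pi x+\cot\pi y>0$ exactly when $\{x\}+\{y\}<1$, and the indicator of this set is $\sigma_0+\chi_0$. The last factor of (\ref{J}) equals $1-\eps\cos\frac{\pi(x-y)}2/\cos\frac{\pi X}2$. This gives (1).

If $\sigma>\sigma_0$, then $\{X\}<\{y\}$ and $\cos\pi y+\sin\pi y\tan\frac{\pi X}2>1$. If $\sin\pi y$ were positive, the second inequality would give $\tan\frac{\pi X}2>\tan\frac{\pi y}2>0$, against the first. So $\sin\pi y<0$ and $\tan\frac{\pi X}2<0$, and (2) follows from (1). Item (3) follows from (\ref{KT}), because $\sigma\ne0$ exactly where $\cK(-x)<0$, and $\chi=0$ on $(0,1)$.

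Finally, $\sigma_0$ is periodic with mean zero, and $\eps$ decays exponentially by Lemma \ref{omega}. So $\ell$ is smooth at $0$, and its Laplace transform is the improper integral $\int_0^\infty\sigma\,dx/(s+x)$. Letting $s\to\infty$ identifies the constant as $K_0$.
\end{proof}

\section{Hypersurfaces with CMC in $S^{n+1}$ for $n\ge21$}

In this section $N\ge20$ and $H\ge H_0$, where $H_0=2.134\ldots\cdot\sqrt{n-1}/n$ corresponds to $z=6.4$. We will see that this covers all the examples with $m\ge3$.

\begin{lem}\label{num}
The following estimates hold.
\begin{enumerate}
\item $K_1$ increases with $H$, and $K_1\ge-0.04N$.
\item $\omega\cot\frac{\pi y}2\ge1.429\sqrt{(x-1/2)/N}$ for $2\le x\le2+5/N$.
\item $\omega\cot\frac{\pi y}2\ge\tan\big(\frac\pi2\min(\frac{15}8y,\,0.3)\big)$ for $4\le x\le N/2$.
\item $\arcsin\eps\le0.048\,e^{-3.6(y-1)}$ for $x\ge N$.
\end{enumerate}
\end{lem}

\begin{proof}
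We have $2(1+z)^4dK_1/dz=nz(2z-3)-p(9z-1)(z-1)>0$, and $-K_1\le0.022n+0.345p\le0.04N$ at $z=6.4$. This is (1).

The number $\sqrt N\operatorname{arcsinh}H_0$ increases with $N$ and exceeds $1.968$ for $N=20$. By Lemma \ref{omega} and (\ref{watson}), for $x\ge2$,
$$\omega\ge\tanh v,\qquad v=1.968\sqrt{1-\tfrac1{2x}}\;g(y),\qquad g(y)=\frac{y^{3/2}}{\sqrt{y+2/\pi}} .$$
We use $\tanh v\ge v(1-v^2/3)$. In (2) we have $y\le0.1125$, $v\le0.076$ and $y\cot\frac{\pi y}2/\sqrt{y+2/\pi}\ge0.7278$, which gives the claim.

In (3) the left side is at least $\Lambda(y)=v_1(1-v_1^2/3)\cot\frac{\pi y}2$, where $v_1=1.84\,g(y)$. The functions $\sqrt{y/(y+2/\pi)}$, $y\cot\frac{\pi y}2$ and $1-v_1^2/3$ are positive and concave on $(0,\frac12]$, so $\log\Lambda$ is concave. Also $\Lambda/y$ decreases. It is therefore enough to note that $\Lambda(0.16)>0.5108$ and $\Lambda(0.5)>0.534$, while $\tan(0.15\pi)<0.5096$.

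For $x\ge N$, the convexity of $g$ gives $2v\ge3.886\,g(y)\ge3.0375+3.6(y-1)$. Since $\eps\le e^{-2v}$, we get (4).
\end{proof}

\subsection{Large values of $t$}

\begin{lem}\label{far}
The function $e^tK_t$ has negative derivative for $t\ge1$.
\end{lem}

\begin{proof}
We use Lemma \ref{series} with $x_0=\lfloor N/2\rfloor+\frac12$ and $\zeta\le1/e$. Let $j\ge4$ be even, with $j+1<x_0$. By (\ref{Pbounds}), the terms $j$ and $j+1$ have non negative sum if
\begin{equation}\label{pair}
\omega(j)\cot\theta_j\ge\frac j{e(j-1)}\sqrt{\frac{j+2/3}{j-1/2}}\;\tan\theta_{j+1}.
\end{equation}
The right side is less than $\min(\tan\theta_{j+1},\frac12)$, so (\ref{pair}) follows from Lemma \ref{num}(3).

We measure the other terms in units of $P(2)/\sqrt N$. The term $j=2$ is at least $1.75$ by Lemma \ref{num}(2). The term $j=3$ is at least $-\frac8{3e}\sqrt N\tan\frac{3\pi}{2N}>-1.06$. Since $x_0\ge10.5$ and $N\le2x_0\le N+1$, we have $C(x_0)\le2.38x_0^2$, and the error is at most $2.75\,x_0^3e^{2-x_0}<0.65$. So $K_t/\zeta$ has positive derivative in $\zeta$.
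\end{proof}

\subsection{Small values of $t$}

\begin{lem}\label{near}
The function $e^{0.44Nt}K_t$ has positive derivative for $0\le t\le1$.
\end{lem}

\begin{proof}
Let $L=0.4N$, $A=0.04N$ and $h(x)=(L-x)e^{(L-x)t}$. We will prove that
\begin{equation}\label{goal}
(e^{Lt}\ell)'=\int_0^\infty h\sigma\,dx\ge0.0009N^2>A^2/2\qquad\hbox{for }0<t\le1 .
\end{equation}
This implies the lemma, as follows. The function $\Lambda=e^{Lt}\ell+(1-e^{-At})/t$ satisfies $\Lambda(0)=K_1+A\ge0$ and $\Lambda'>0$ on $[0,1]$. So $E=\sum_{j\ge1}\Lambda^{*j}/j!$ has $E'>0$ there. The Laplace transform of $(1-e^{-At})/t$ is $\log(1+A/s)$. Hence (\ref{exp}) shows that $F=e^{Lt}K_t/K_0$ satisfies $F+A+A\int_0^tF=E$. Therefore $F'+AF>0$.

\emph{Step 1: the integral over $(L,\infty)$.} Here $h<0$, so we need the upper bound for $\sigma$ in Lemma \ref{expo}(2). The Fourier series of $\psi$ gives, for all $a$ and all $b>0$,
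$$\Big|\int_0^\infty ve^{-vt}\psi(a+v/b)\,dv\Big|\le\frac{b^2}{4\pi^3}\sum_{j\ge1}j^{-3}<0.0097\,b^2 .$$
So the terms $-\psi(x)+2\psi(\frac{X+1}2)$ of $\sigma_0$ contribute at least $-0.088\ge-0.00022N^2$.

Let $u=Nt$ and
\begin{equation}\label{R}
R(u)=\int_0^\infty e^{-uv}\psi(v+\tfrac12)\,dv=\frac1{u^2}-\frac1{2u\sinh(u/2)} .
\end{equation}
The power series of $\sinh$ shows that $R'\le0$ and $R\ge1/(24+u^2)\ge e^{-u/2}/24$. Splitting at $y=\frac12$, we see that the term $-\psi(y)$ contributes at least
$$N^2\Big(-\frac1{6000}+e^{-u/10}\Big(\frac R{10}-R'\Big)\Big)\ge N^2\Big(-\frac1{6000}+\frac{e^{-0.6u}}{240}\Big).$$

It remains to bound the loss from the set where $\sigma>\sigma_0$. We use Lemma \ref{num}(4). The function $(y-0.4)e^{-3.6(y-1)}$ decreases for $y\ge1$, and the points $pj\ge N$ with $j$ odd are $2p$ apart. So the loss is at most
$$e^{-0.6u}\,\frac{0.048}\pi\Big(1.2\,pN+N^2\int_1^\infty(y-0.4)e^{-3.6(y-1)}dy\Big)\le0.0046N^2e^{-0.6u}.$$
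Altogether, $\int_L^\infty h\sigma\,dx\ge-0.00083N^2$.

\emph{Step 2: a lower bound for $\sigma$ on $(0,L)$.} Let $d_1=5/N$ and $d_i=\min(\frac{15i}{4N},0.3)$ for $i\ge2$. Let $\sigma_1$ be $1$ on the intervals $(2i,2i+d_i)$, $-1$ on the intervals $(pj,j)$ with $j$ odd, and $0$ elsewhere. By Lemmas \ref{expo}(3) and \ref{num}, $\sigma\ge\sigma_1$ on $(0,L)$. For $i=1$ this uses $\tan\frac{\pi(x-2)}2\le1.657(x-2)$ and $5\cdot1.657<1.429\sqrt{1.5N+5}$. By convexity,
$$D:=\sum_{i\ge1}(0.3-d_i)\le\int_{1/2}^\infty\Big(0.3-\frac{15v}{4N}\Big)_+dv-\frac5{4N}\le0.012N-0.15-\frac{0.78}N .$$

Let $\Phi(x)=\int_0^x\sigma_1$ and $x_*=2+q$. Clearly $\Phi\le0$ on $[0,x_*]$. We claim that $\Phi\ge0$ on $[x_*,L]$. It is enough to check this at the points $2i+1\in[3,L]$, and at $L$ if $p(2i+1)<L<2i+1$. We have $\Phi(3)=5/N-4/n>0$, and $\Phi(2i+1)$ does not decrease with $i$ while $2i+1\le0.3n$. For the remaining $i$,
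$$\Phi(2i+1)\ge\Psi(i):=0.3i-D-(i+1)^2/n,$$
and $-2<\Psi'<0$ in that range. So the value of $\Phi$ at each remaining point is at least $\Psi(\frac{L-1}2)\ge0.008N-0.16+0.69/N>0$.

\emph{Step 3: reduction to $t=0$.} Let $k=-h'-1=(1+(L-x)t)e^{(L-x)t}-1$, which is non negative on $[0,L]$. Then
$$\int_0^Lh\sigma_1\,dx=\int_0^L(L-x)\sigma_1\,dx+\int_0^Lk\Phi\,dx .$$
We claim that the last integral is non negative. Since $L\ge8$ and $t\le1$, the quotient
$$\frac k{(8-x)e^{-x}}=\Big(t+\frac{1-e^{-(L-x)t}}{L-x}\Big)\frac{L-x}{8-x}\,e^{Lt+(1-t)x}$$
increases on $[0,4]$. By Step 2 it is enough to show that $\int_0^4(8-x)e^{-x}\Phi\,dx\ge0$. This integral equals $\int_0^4w\sigma_1\,dx$, where $w=(7-x)e^{-x}-3e^{-4}$ is convex and decreasing. We have
\begin{align*}
n\int_0^4w\sigma_1\,dx&\ge\frac{5n}N\Big(w(2)+\frac{5w'(2)}{2N}\Big)-\frac{w(\frac{20}{21})+w(1)}2-3\,\frac{w(\frac{20}7)+w(3)}2\\
&\ge2.730-2.216-0.491>0 .
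\end{align*}

\emph{Step 4: the integral $\int_0^L(L-x)\sigma_1\,dx$.} Let $M=L-0.15$. Since $\sum_{i\ge1}(M-2i)_+\ge M(M-2)/4$, the positive intervals give at least
$$\sum_{i\ge1}d_i(M-2i)_+\ge(M-2)(0.075M-D)\ge(0.4N-2.15)(0.018N+0.13875).$$
The midpoint rule gives $\sum_{j\ \rm odd}j(a-j)_+\le\frac{a^3}{12}+\frac{a+1}6$ for $a>0$. So the negative intervals take away at most
$$\sum_{j\ \rm odd}\frac j{2n}\big((L-j)_++(L-pj)_+\big)\le\frac{(p+1/p)L^3}{24N}+\frac{L+1}{6n}\le0.00534N^2+0.0715 .$$
The difference is at least $0.00186N^2+0.0168N-0.37\ge0.00177N^2$. Hence $\int_0^Lh\sigma\,dx\ge0.00177N^2$. With Step 1 this proves (\ref{goal}).
\end{proof}

\begin{cor}\label{shape}
The function $K(H,\cdot)$ has exactly one critical point in $[1,\infty)$, and it is a non degenerate maximum. In $(0,1]$ it has no critical point if $K_1\ge0$, and exactly one, a non degenerate minimum, if $K_1<0$.
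\end{cor}

\begin{proof}
If $K_t(H,1)=0$, Lemmas \ref{far} and \ref{near} would give opposite signs for $K_{tt}(H,1)$. So the sign of $K_t(H,1)$ does not depend on $H\ge H_0$. It is positive by Lemma \ref{near}, because $K_1>0$ for large $H$. The corollary now follows from Lemmas \ref{series}, \ref{far} and \ref{near}.
\end{proof}

\subsection{The number of examples}
We now have all that is needed for the main result.

\begin{thm}\label{main}
Let $n\ge21$. Then $b_{m,n}<a_m$ for $m\ge3$, and the following statements hold, with strict monotonicity.
\begin{enumerate}
\item $H_2$ decreases from $b_{2,n}$ to $0$.
\item $H_3$ decreases from $b_{3,n}$ to a value $H_*>H_0$, increases to a value $H_3^*$, and then decreases to $a_3$.
\item For $m\ge4$, $H_m$ increases from $b_{m,n}$ to a value $H_m^*$ and then decreases to $a_m$.
\end{enumerate}
Consequently, for every $m$ and $H$, the number of congruence classes of examples with $m$ necks and mean curvature $H$ is given by the table in the introduction. The number $H_m^*$ is the only $H\ge H_0$ at which the interior local maximum of $K(H,\cdot)$ equals $2\pi/m$, and $H_*$ is the only one at which the interior local minimum equals $2\pi/3$.
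\end{thm}

\begin{proof}
Item (1) was shown in the proof of Theorem \ref{two}. Let $m\ge3$. We have $b_{m,n}<a_m$ because $\frac{m^2-2}{\sqrt{m^2-1}}\tan\frac\pi m\le7\sqrt{3/8}<n/\sqrt{n-1}$.

Take first $H=H_0$. By Lemmas \ref{num}(1) and \ref{near}, $K_t\ge-0.04NK_0e^{-0.44Nt}$ on $[0,1]$. So on this interval
$$K\ge\frac{10}{11}K_0=\frac{2\pi}{1.1\sqrt{7.4}}>\frac{2\pi}3 .$$
On $[1,\infty)$, $K$ increases and then decreases to $2\alpha$, and $2\alpha>2\pi/3$ because $H_0<a_3$. By (\ref{compare}), $H_m(\rho)>H_0$ for all $\rho$. Thus Corollary \ref{shape} applies along the whole arc, and every critical point of $H_m$ is non degenerate.

The local maximum value of $K$ is a smooth function of $H\ge H_0$. The local minimum value is a smooth function on the set where $K_1<0$, which is an interval by Lemma \ref{num}(1). At a critical point, the derivative of $K$ in $H$ is the same whether we fix $t$ or $\rho$. So both functions strictly decrease, by Lemma \ref{monH}. Each takes the value $2\pi/m$ at most once. Hence $H_m$ has at most one local maximum and at most one local minimum.

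By Corollary \ref{end}, $H_m$ decreases for large $\rho$. At $z=15$ the numerator of $K_1$ in (\ref{K1}) is $1350n-28440p$, which is positive for $n\ge21$. So for $m\ge4$, $H_m$ increases near $\rho=1$, and (3) follows. At $z=8$ we have $K_1<0$, so $H_3$ decreases near $\rho=1$. Since $b_{3,n}<a_3$, it must increase somewhere, and (2) follows.
\end{proof}

{\bf Remark.} For $2\le n\le20$ the number $1350n-28440p$ is negative. So there are examples with four necks and $H<b_{4,n}$, and the theorem fails in each of these dimensions.

For $n=2$ the only positive value of $H$ missed by the examples is $1/\sqrt3$ \cite{P1,AL}. The next corollary is the counterpart of this fact in high dimensions.

\begin{cor}
For $n\ge39$, a positive number is the mean curvature of an example if and only if it is not in $[b_{2,n},H_*)$.
\end{cor}

\begin{proof}
We have $b_{2,n}<H_0<H_*$. Since $n/\sqrt{n-1}>14/\sqrt5$, we also have $b_{m+1,n}<a_m$ for all $m\ge3$. So the ranges of $H_3,H_4,\dots$ cover exactly $[H_*,\infty)$.
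\end{proof}

\section{Some lower dimensions}

\begin{thm}\label{low}
There is an integer $m_0$ with the following properties for all $m\ge m_0$. If $9\le n\le20$, then item (3) of Theorem \ref{main} and the last row of the table hold. If $n=8$, there is an open interval of values of $H$, each of which is the mean curvature of at least three non congruent examples with $m$ necks.
\end{thm}

\begin{proof}
For fixed $H>0$ we have $\inf_tK>0$. By (\ref{compare}), $\inf H_m\to\infty$ as $m\to\infty$, so we only need large $H$. By Lemmas \ref{omega} and \ref{expo}, as $H\to\infty$ we have $\omega(x)\to1$ for $x\ge2$, and $\ell$ converges uniformly to the function $\ell_\infty$ given by
$$t\,\ell_\infty(t)=\frac1{e^t-1}+\frac1{e^{Nt}-1}-\frac1{\sinh pt}+e^{-pt},\qquad\ell_\infty(0)=\frac{n-10p}{12}.$$

Let $9\le n\le20$ and $v=e^{-pt}$. The product $t\ell_\infty\cdot(1-v^{1/p})(1-v^n)(1-v^2)$ equals
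$$-v-v^3+(v^{1/p}+v^n)(1+v-v^2+v^3)-v^{n+1/p}(2+v-2v^2+v^3).$$
Its coefficients change sign six times, and it vanishes to order four at $v=1$. By Descartes' rule, $\ell_\infty$ has at most two positive zeros, counted with multiplicity. It is positive at $0$ and negative for large $t$. Also $\ell_\infty(1)>\frac1{e-1}-\frac1{\sinh(8/9)}+e^{-8/9}>0.003$. So $\ell_\infty>0$ on $[0,1]$, and by (\ref{exp}), $K_t>0$ on $[0,1]$ for large $H$.

For $t\ge1$ we repeat the proof of Lemma \ref{far} with $x_0=13/2$. For $\omega=1$ and $N\ge8$, inequality (\ref{pair}) is strict at $j=4$. Evaluating at $N=8,\dots,19$ gives
$$\cot\frac\pi N-\frac8{3e}\tan\frac{3\pi}{2N}-\frac{\sqrt{37}}3\,e^{-9/2}\,C(13/2)>0.26,$$
with the smallest value at $N=8$. So for large $H$ the only critical point of $K(H,\cdot)$ is a non degenerate maximum. Since $\pi\sqrt{n-1}<n$, we have $b_{m,n}<a_m$ for large $m$. We conclude as in Theorem \ref{main}.

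Now let $n=8$ and $t_1=16/35$. Then $\ell_\infty(t_1)>0.008$. Both $(1-e^{-pt})/t$ and $\ell_\infty+(1-e^{-pt})/t$ decrease, the latter by (\ref{R}) and the partial fractions of $\coth$. Their values at $0$ and $t_1$ give $|\ell_\infty|<0.15$ on $[0,t_1]$. So, for large $H$, the terms $j\ge2$ of the sum in (\ref{exp}) add up to less than $0.006$ in absolute value at $t_1$, and $K_t(H,t_1)>0$.

Thus, for large $m$, $H_m'>0$ somewhere, while $H_m'<0$ near both ends by (\ref{K1}) and Corollary \ref{end}. We can therefore choose $\rho_1<\rho_2$ with $H_m(\rho_1)<H_m(\rho_2)$, $H_m(\rho_1)<b_{m,8}$ and $H_m(\rho_2)>a_m$. Since $\pi\sqrt7>8$, we also have $a_m<b_{m,8}$ for large $m$. Every value strictly between $\max(a_m,H_m(\rho_1))$ and $\min(b_{m,8},H_m(\rho_2))$ is then taken at least three times.
\end{proof}

\end{document}
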